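\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AI}{A_\infty}
\newcommand{\LI}{L_\infty}
\newcommand{\HH}[1]{\widehat{#1}}
\newcommand{\OL}[1]{\overline{#1}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\NOV}{\Lambda_{nov}}
\newcommand{\NOVO}{\Lambda_{0,nov}}
\newcommand{\NOVE}{\Lambda_{nov}^{(e)}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title{On the vanishing of Chevalley-Eilenberg Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho proved that the Chevalley-Eilenberg Floer (co)homology and the extended
cyclic Chevalley-Eilenberg Floer cohomology of a Lagrangian submanifold vanish
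when its primary obstruction is non-trivial. We give a short proof by writing
down a contracting homotopy. It is the cap product with an integral over a cycle
which detects the obstruction, corrected by a unitriangular operator.

The proof needs no canonical model, no invariance theorem and no universal
coefficient theorem. It applies to all $\LI$-modules at once, and it shows that
over the Novikov ring the homology is annihilated by $T^\lambda$, where $\lambda$
is the least energy of a non-constant holomorphic disc.
\end{abstract}
\maketitle

\section{Introduction}
Fukaya, Oh, Ohta and Ono \cite{FOOO} associate a filtered $\AI$-algebra to a
compact relatively spin Lagrangian submanifold $L$. Holomorphic discs give this
algebra a curvature term $m_0$, which may prevent the definition of Floer
cohomology. The first obstruction comes from the discs of least energy and is
called the primary obstruction. Cho \cite{Cho} observed that the
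Chevalley-Eilenberg complexes of the underlying $\LI$-algebra are available
whether or not $L$ is obstructed, and he proved the following vanishing theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Cho}}]\label{thm:cho}
Suppose that the $\AI$-algebra of $L$ has a non-trivial primary obstruction.
Then the Chevalley-Eilenberg Floer homology, the Chevalley-Eilenberg Floer
cohomology and the extended cyclic Chevalley-Eilenberg Floer cohomology of $L$
are all zero.
\end{theorem}

Here the Novikov parameter $T$ is inverted. We obtain Theorem \ref{thm:cho} from
an identity which holds before $T$ is inverted.

\begin{theorem}\label{thm:main}
Suppose that the $\AI$-algebra of $L$ has a non-trivial primary obstruction, and
let $\lambda$ be its energy. Let $(X,D)$ be the Chevalley-Eilenberg chain complex
over $\NOVO$ with coefficients in any filtered $\LI$-module. Then there is a
$\NOVO$-linear map $h:X\to X$ of degree $-1$ such that
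$$Dh+hD=T^\lambda\cdot \mathrm{id}.$$
\end{theorem}

It is a familiar principle that non-zero curvature forces vanishing. See the
theorem of Kontsevich and Positselski in \cite[Theorem 5.4]{AC}, and the explicit
homotopies of C\u{a}ld\u{a}raru and Tu \cite[\S 3]{CT} and of Lazarev and Schedler
\cite[Theorem 2.1]{LS}. One contracts with a linear functional which takes the
value $1$ on the curvature. Cornea and Lalonde \cite[Proposition 1.3]{CL} argue
similarly in cluster homology, where they invert a coboundary of the form
$1+(\text{higher terms})$ by a geometric series. The difficulty in Theorem
\ref{thm:cho} is that the complexes are completed with respect to energy alone.
The functional has to be divided by $T^\lambda$, so the operations of energy zero
can contribute unbounded negative powers of $T$ to the series. Indeed, the
statement is false for general filtered $\AI$-algebras (Remark \ref{rem:ex}).

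Cho overcomes this by passing to a canonical model, where comparison with the
de Rham algebra shows that all brackets of energy zero vanish. The change of model
is justified by his invariance theorems, which are proved with spectral sequences
\cite[Propositions 3.4 and 4.3]{Cho}. He then extends the coefficients, describes
the topological dual as an algebra of power series, and applies the argument of
Cornea and Lalonde there. The adjoint module is treated as a module over this
algebra, and a universal coefficient theorem relates cohomology to homology
\cite[\S\S 9--10]{Cho}.

Our observation is that the brackets of energy zero need not vanish. It is enough
to have a single cocycle of the energy zero complex which detects the obstruction,
and Stokes' theorem provides one on every model. We can therefore stay on the
given chain complex, where the correcting series is a finite sum on each word.
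The ideas of contracting with a functional and of inverting $1+(\text{higher
terms})$ are taken from the works above, and the appeal to the commutativity of
differential forms is Cho's. No lemma of \cite{Cho} is used. The only input from
Floer theory is Theorem \ref{thm:fooo}, which is also an input of Cho's proof.

Section 2 fixes the definitions. Section 3 constructs the cocycle, and Section 4
constructs the homotopy and proves both theorems. The results of \cite{Cho} on
cyclic homology and on displaceable Lagrangian submanifolds are separate from
Theorem \ref{thm:cho} and are not treated here.

\section{Algebraic setup}
This section contains only definitions, which are those of \cite{FOOO} and
\cite{Cho}. The ground field is $\RR$. We write $|x|'=|x|-1$ for the degree of $x$
in a shifted space $\OL{C}[1]$. The Koszul sign rule for shifted degrees applies
to all permutations and to all tensor products of maps.

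\subsection{Filtered $\AI$-algebras}
Let $T$ and $e$ have degrees $0$ and $2$, and put
$$\NOV=\Big\{\sum_i a_iT^{\lambda_i}e^{q_i}\;\Big|\;
a_i,\lambda_i\in\RR,\ q_i\in\ZZ,\ \lambda_i\to\infty\Big\}.$$
The subring $\NOVO$ is defined by requiring $\lambda_i\geq0$. The
\emph{completion} of a graded vector space $\OL{V}$ is the $\NOVO$-module $V$ of
all series $\sum_i T^{\lambda_i}e^{q_i}v_i$ with $v_i\in\OL{V}$,
$\lambda_i\geq0$ and $\lambda_i\to\infty$. Its energy filtration is $\{T^aV\}$,
and multiplication by $T^a$ is injective. Every $\NOVO$-linear map $V\to W$ of
such modules preserves the filtration, and every $\RR$-linear map $\OL{V}\to W$
has a unique $\NOVO$-linear extension to $V$.

Let $B\OL{C}=\bigoplus_{k\geq0}\OL{C}[1]^{\otimes k}$, with the coproduct
$$\Delta(x_1\otimes\cdots\otimes x_k)=\sum_{i=0}^k
(x_1\otimes\cdots\otimes x_i)\otimes(x_{i+1}\otimes\cdots\otimes x_k).$$
The counit $\varepsilon$ is the projection to length zero. Let
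$G\subset\RR_{\geq0}\times2\ZZ$ be a submonoid, with elements
$\beta=(\lambda(\beta),\mu(\beta))$. We assume that only finitely many $\beta$ lie
below any given energy, and that $\lambda(\beta)>0$ for $\beta\neq0$. A
\emph{gapped filtered $\AI$-algebra} $A=(C,m)$ is given by
$$m=\sum_{k\geq0}m_k,\qquad
m_k=\sum_{\beta\in G}T^{\lambda(\beta)}e^{\mu(\beta)/2}m_{k,\beta},$$
where $m_{k,\beta}:\OL{C}[1]^{\otimes k}\to\OL{C}[1]$ has degree $1-\mu(\beta)$
and $m_{0,0}=0$. The coderivation
$\HH{d}=(1\otimes m\otimes1)(\Delta\otimes1)\Delta$ is required to square to zero.
Note that $\HH{d}(1)=m_0(1)$. The maps $\OL{m}_k=m_{k,0}$ form the \emph{energy
zero part} of $A$. This is an $\AI$-algebra without curvature, and we denote its
coderivation by $\OL{d}$.

\subsection{Chevalley-Eilenberg complexes}
Let $E\OL{C}\subset B\OL{C}$ be the space of symmetric tensors of all lengths
$k\geq0$, and let $\HH{E}C$ be its completion. The space $E\OL{C}$ is spanned by
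the signed sums $[x_1,\dots,x_k]$ of all permutations of
$x_1\otimes\cdots\otimes x_k$. Summing over the splittings
$I\sqcup J=\{1,\dots,k\}$, we have
$$\Delta[x_1,\dots,x_k]=\sum\pm[x_I]\otimes[x_J],\qquad
\HH{d}[x_1,\dots,x_k]=\sum\pm\big[m[x_I],x_J\big].$$
Thus $\Delta$ and $\HH{d}$ restrict to $\HH{E}C$, and $\Delta$ is cocommutative
there.

\begin{definition}\label{def:ce}
A \emph{filtered $\LI$-module} is the completion $M$ of a graded vector space
$\OL{M}$, together with a $\NOVO$-linear map $\eta:M[1]\hot\HH{E}C\to M[1]$ of
degree one, such that
$$D=(\eta\otimes1)(1\otimes\Delta)+1\otimes\HH{d}$$
squares to zero on $X=M[1]\hot\HH{E}C$. Here $X$ is the completion of
$\OL{M}[1]\otimes E\OL{C}$. We call $(X,D)$ the \emph{Chevalley-Eilenberg chain
complex} with coefficients in $M$.
\end{definition}

Two modules occur in Theorem \ref{thm:cho}. The adjoint module is $M=C$ with
$\eta(v\otimes[x_1,\dots,x_k])=m[v,x_1,\dots,x_k]$, and it gives the
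Chevalley-Eilenberg complex of $A$. The trivial module is $M[1]=\NOVO$ with
$\eta=0$, and it gives the \emph{extended cyclic} Chevalley-Eilenberg complex
$(\HH{E}C,\HH{d})$.

Let $K$ be any of the coefficient rings used in \cite{Cho} in which $T$ is
invertible. These are $\NOV$, the ring
$\NOVE=\NOV\otimes_{\RR[e,e^{-1}]}\RR(e)$, and the Novikov field obtained by
setting $e=1$. Put $X_K=X\otimes_{\NOVO}K$, with the topology of the energy
filtration. It will not matter whether $X_K$ is completed again.
Chevalley-Eilenberg \emph{homology} is the homology of $X_K$, and
Chevalley-Eilenberg \emph{cohomology} is that of the topological dual
$\mathrm{Hom}_{cont}(X_K,K)$. The word ``Floer'' is added when $A$ is the algebra
of a Lagrangian submanifold.

\section{Lagrangian Floer theory and the primary obstruction}
We state the geometric input, and then construct a cocycle of the energy zero
complex which detects the primary obstruction.

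The de Rham algebra $\Omega(L)$ is an $\AI$-algebra with the two operations
$$m^\Omega_1(u)=(-1)^{|u|}du,\qquad
m^\Omega_2(u,v)=(-1)^{|u|(|v|+1)}u\wedge v.$$
The graded commutativity of the wedge product reads
\begin{equation}\label{eq:comm}
m^\Omega_2(u,v)=-(-1)^{|u|'|v|'}m^\Omega_2(v,u).
\end{equation}

\begin{theorem}[{\cite[Theorems A and X]{FOOO}}]\label{thm:fooo}
A compact relatively spin Lagrangian submanifold $L$ of a closed (or convex)
symplectic manifold has a gapped filtered $\AI$-algebra $(C,m)$, where $G$ is
generated by the energies and Maslov indices of holomorphic discs. The energy zero
part $(\OL{C},\OL{m})$ is homotopy equivalent to $\Omega(L)$ as an $\AI$-algebra.
\end{theorem}

We may take for $(C,m)$ the singular chain model, the canonical model or any
homotopy equivalent model, since their energy zero parts are homotopy equivalent.
All that we use is an $\AI$-homomorphism from $\OL{C}$ to $\Omega(L)$ whose linear
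part $f_1$ is injective on cohomology. Explicitly, this is a map
$f=\sum_{k\geq1}f_k:B\OL{C}\to\Omega(L)[1]$ of degree zero with $f(1)=0$ and
\begin{equation}\label{eq:hom}
f\,\OL{d}=m^\Omega_1f+m^\Omega_2(f\otimes f)\Delta.
\end{equation}
In the models built on differential forms (\cite{Fu}, \cite[Theorem 3]{ST}), the
energy zero part is $\Omega(L)$ itself, up to sign conventions which do not affect
\eqref{eq:comm}. There one takes $f$ to be the identity, and no comparison theorem
is needed.

Let $\lambda$ be the least positive energy in $G$, so that
\begin{equation}\label{eq:gap}
\HH{d}\equiv\OL{d}\pmod{T^\lambda}.
\end{equation}
For $\beta\in G$ with $\lambda(\beta)=\lambda$, put
$\CO_\beta=m_{0,\beta}(1)\in\OL{C}^{\,2-\mu(\beta)}$. The terms of energy
$\lambda$ in the relation $m_1(m_0(1))=0$ show that $\OL{m}_1\CO_\beta=0$.

\begin{definition}
The $\CO_\beta$ are the \emph{primary obstruction cycles}. The primary obstruction
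is \emph{non-trivial} if one of them is non-zero in $H(\OL{C},\OL{m}_1)$.
\end{definition}

\begin{lemma}\label{lem:phi}
If the primary obstruction is non-trivial, there is a $\NOVO$-linear map
$\varphi:\HH{E}C\to\NOVO$ of degree $-1$ such that
$$\varphi\,\HH{d}\equiv0\pmod{T^\lambda},\qquad \varphi(m_0(1))=T^\lambda.$$
\end{lemma}
\begin{proof}
Choose $\beta=(\lambda,\mu)$ with $[\CO_\beta]\neq0$. The form $f_1(\CO_\beta)$ is
closed and not exact, so it has integral $1$ over some smooth real cycle $Z$ of
dimension $2-\mu$. Define
$$\phi(x)=\int_Zf(x)\qquad(x\in E\OL{C}),$$
where forms of other degrees integrate to zero, and extend $\phi$ to $\HH{E}C$. It
has degree $\mu-1$.

For $x\in E\OL{C}$ the tensor $(f\otimes f)\Delta x$ is symmetric, by
cocommutativity, so $m_2^\Omega$ kills it by \eqref{eq:comm}. Hence
\eqref{eq:hom} says that $f(\OL{d}x)$ is an exact form. Stokes' theorem gives
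$\phi\,\OL{d}=0$, and \eqref{eq:gap} gives
$\phi\,\HH{d}\equiv0\pmod{T^\lambda}$.

For degree reasons $\phi(m_{0,\beta'}(1))=0$ unless $\mu(\beta')=\mu$. Therefore
$\phi(m_0(1))=T^\lambda e^{\mu/2}(1+c)$, where $c$ has degree zero and positive
energy. The element $e^{\mu/2}(1+c)$ is a unit of $\NOVO$, and we divide $\phi$ by
it to obtain $\varphi$.
\end{proof}

\section{Chevalley-Eilenberg homology and cohomology}
We now turn the functional $\varphi$ into a contracting homotopy, and then
transpose it.

\subsection{The contracting homotopy}
Let $(X,D)$ be as in Definition \ref{def:ce}, and put
$\rho=1\otimes\Delta:X\to X\hot\HH{E}C$. The \emph{cap product} with a homogeneous
$\NOVO$-linear map $\psi:\HH{E}C\to\NOVO$ is
$$\iota_\psi=(1\otimes\psi)\rho:X\to X.$$
It evaluates $\psi$ on each final segment of a word and keeps the rest. In
particular $\iota_\varepsilon=\mathrm{id}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
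Since $\Delta$ is coassociative and $\HH{d}$ is a coderivation, we have
$\rho D=(D\otimes1+1\otimes\HH{d})\rho$. Apply $1\otimes\varphi$ to this equation,
with $\varphi$ from Lemma \ref{lem:phi}. As $\varphi$ and $D$ are both odd, we get
$\iota_\varphi D=-D\iota_\varphi+\iota_{\varphi\HH{d}}$. By the lemma we may write
$\varphi\,\HH{d}=T^\lambda(\varepsilon+\psi)$, where $\psi$ has degree zero, takes
values in $\NOVO$, and satisfies $\psi(1)=0$. Thus
\begin{equation}\label{eq:key}
D\iota_\varphi+\iota_\varphi D=T^\lambda(\mathrm{id}+\iota_\psi).
\end{equation}

Because $\psi(1)=0$, the $\NOVO$-linear operator $\iota_\psi$ strictly shortens
words. So $\mathrm{id}+\iota_\psi$ is invertible on $X$. Its inverse $Q$ is the
$\NOVO$-linear extension of the map given on words of length $k$ by the finite sum
$\sum_{j=0}^k(-\iota_\psi)^j$.

The left side of \eqref{eq:key} commutes with $D$, and $T^\lambda$ acts
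injectively on $X$. Hence $\mathrm{id}+\iota_\psi$ commutes with $D$, and so does
$Q$. For $h=\iota_\varphi Q$ we conclude that
\[
Dh+hD=(D\iota_\varphi+\iota_\varphi D)Q=T^\lambda\cdot\mathrm{id}.\qedhere
\]
\end{proof}

\subsection{Dualization}
\begin{proof}[Proof of Theorem \ref{thm:cho}]
Let $M$ be the adjoint or the trivial module. The operator $s=T^{-\lambda}h$ on
$X_K$ satisfies $Ds+sD=\mathrm{id}$. It lowers energy by at most $\lambda$, so it
is continuous and extends to the completion of $X_K$. Every cycle $z$ is the
boundary $D(sz)$. Every continuous functional $y$ with $y\circ D=0$ equals
$(y\circ s)\circ D$, and $y\circ s$ is continuous. Hence both homology and
cohomology vanish, for both modules.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{thm:main} cannot be lowered. Suppose that
$\HH{d}h+h\HH{d}=T^a\cdot\mathrm{id}$ on $\HH{E}C$ for some $\NOVO$-linear $h$.
Evaluate at $1$ and apply $\varepsilon$. Since $\varepsilon\HH{d}=0$, we get
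$T^a=\varepsilon h(m_0(1))\in T^\lambda\NOVO$, so $a\geq\lambda$.
\end{remark}

\begin{remark}\label{rem:ex}
Some commutativity assumption on the energy zero part is unavoidable. Let
$\OL{C}=\RR[x]/(x^3)$ with $|x|=1$. Put $m_0(1)=T^2x^2$ and
$m_2(u,v)=(-1)^{|u|(|v|+1)}uv$, and let the other operations be zero. This is a
gapped filtered $\AI$-algebra, because $x^2$ is central. Its primary obstruction
$x^2$ is non-trivial. It is also obstructed, since the Maurer-Cartan equation for
$tx$ is $T^2+t^2=0$, which has no solution with real coefficients. However,
$$\HH{d}(x^{\otimes n})=T^2w_n+w_{n-2},\qquad
w_n=\sum_{i+j=n}x^{\otimes i}\otimes x^2\otimes x^{\otimes j},$$
with $w_n=0$ for $n<0$. Hence $z=\sum_{k\geq0}(-T^2)^kx^{\otimes2k}\in\HH{E}C$ is
a cycle. It pairs to $1$ with the cocycle $\varepsilon$, so neither the extended
cyclic Chevalley-Eilenberg homology nor the cohomology vanishes.
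\end{remark}

\end{document}
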